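\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Auteq}{\mathrm{Auteq}}

\numberwithin{equation}{section}

\title[Braid group actions without gradings]{Faithfulness of braid group actions\\ without gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

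\begin{quote}
{\small {\bf Abstract.} Seidel and Thomas proved that the twists along a chain of spherical
objects of dimension $n\ge 2$, in a $\Z$-graded category, generate a faithful braid group action.
We allow every dimension and every cyclic grading, including $\Z/2$, and determine exactly when the
action is faithful modulo the centre. This happens if and only if the first object of the chain is
indecomposable and does not lie in the thick subcategory generated by the others. The sufficiency
extends to chains of spherical functors, with no finiteness assumptions. The proof uses Dehornoy's
handle reduction where the original one uses formality.}
\end{quote}

\section{Introduction}

\subsection{Chains of spherical objects}\label{subsec:results}

Fix a field $k$ and an integer $N\ge 0$, which must be even unless $\mathrm{char}(k)=2$. Let $\DD$
be the homotopy category of a $k$-linear pretriangulated $\Z/N$-graded dg category, and assume that
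it is idempotent complete. The case $N=0$ is the usual $\Z$-graded one, which includes derived
categories of coherent sheaves. Matrix factorisations have $N=2$, and for Fukaya categories $N$ is
twice the minimal Chern number. We write
$\Hom^*(E,F)=\bigoplus_{r\in\Z/N}\Hom(E,F[r])$. Angle brackets denote the thick subcategory
generated by some objects, which is their closure under shifts, cones and direct summands.

\begin{definition}\label{def:objects}
Let $n\in\Z$. An object $E\in\DD$ is {\em $n$-spherical} if $\Hom^*(E,E)\iso k\oplus k[-n]$, the
spaces $\Hom^*(E,F)$ and $\Hom^*(F,E)$ are finite-dimensional for all $F$, and composition pairs
them perfectly into $\Hom^*(E,E)/k\cdot\id_E$. An {\em $(A_m)$-configuration} is a sequence of
$n$-spherical objects $E_1,\dots,E_m$ such that $\Hom^*(E_i,E_j)$ has dimension one for $|i-j|=1$
and vanishes for $|i-j|\ge 2$.
\end{definition}

The twists $T_1,\dots,T_m$ along these objects satisfy the braid relations. Hence there is a
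homomorphism $\rho:B_{m+1}\to\Auteq(\DD)$ which takes the standard generator $g_i$ to $T_i$. We
assume $m\ge2$ throughout.

The main theorem of Seidel and Thomas \cite[Theorems 1.3 and 2.18]{ST} says that if $N=0$ and
$n\ge2$, then every nontrivial braid moves some $E_i$. Both hypotheses are needed. They give a
counterexample with $n=1$, on an elliptic curve. For $N\neq0$ one has the Lagrangian spheres in
del Pezzo surfaces whose Dehn twists have order two \cite{Se}. Our first result identifies all the
counterexamples, up to the centre of the braid group. Set
\[
 w=g_2g_3\cdots g_{m-1}\,g_m^2\,g_{m-1}\cdots g_3g_2 .
\]

\begin{theorem}\label{th:objects}
For an $(A_m)$-configuration, with $n$ and $N$ arbitrary, the following are equivalent.
\begin{enumerate}
\item[(a)] The kernel of $\rho$ is contained in the centre of $B_{m+1}$.
\item[(b)] If $\rho(g)E_i$ is isomorphic to a shift of $E_i$ for each $i$, then $g$ is central.
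\item[(c)] $E_1$ is indecomposable and does not lie in $\langle E_2,\dots,E_m\rangle$.
\item[(d)] $E_1$ is indecomposable, $\Hom^*(E_1,\rho(w)E_1)\neq0$, and $\rho(w)E_1$ is not
isomorphic to a shift of $E_1$.
\end{enumerate}
\end{theorem}

The centre acts faithfully if $N=0$. It also does so if $\DD$ has finite-dimensional morphism
spaces and $\langle E_1,\dots,E_m\rangle$ is not an orthogonal direct summand of $\DD$
(Proposition \ref{prop:centre}). The conditions in the theorem can often be verified without
computing anything.

\begin{cor}\label{cor:numerical}
Let $E_1,\dots,E_m$ be an $(A_m)$-configuration.
\begin{enumerate}
\item[(i)] The conditions of Theorem \ref{th:objects} hold if none of the integers
\[
 n,\qquad m(n-2)+3,\qquad (m+1)(n-2)+4
\]
is divisible by $N$.
\item[(ii)] Suppose that $m\ge3$ and that the $E_i$ are indecomposable, which is automatic if $N$
does not divide $n$. Then $E_2,\dots,E_m$ satisfies the conditions of Theorem \ref{th:objects},
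and $T_3,\dots,T_m$ generate a faithful action of $B_{m-1}$.
\end{enumerate}
\end{cor}

For $N=0$ it follows that the action of a chain of indecomposable objects is faithful unless
$(m,n)=(3,1)$, which are the parameters of the elliptic curve example.

The main part of the proof counts neither dimensions nor degrees. It therefore applies to spherical
functors, whose configurations are defined in section \ref{subsec:braiding}.

\begin{theorem}\label{th:functors}
Let $S_1,\dots,S_m$ be an $(A_m)$-configuration of spherical functors into any enhanced
triangulated category. Let $\NN$ be the thick subcategory generated by the images of
$S_2,\dots,S_m$. If the image of $T_1^2S_2$ is not contained in $\NN$, then every braid which acts
trivially on isomorphism classes of objects is central.
\end{theorem}

Corollary \ref{cor:cotwist} deduces from this a faithfulness theorem whose only hypothesis is a
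condition on the cotwist, which extends the condition $n\ge2$.

\subsection{Earlier work, and Dehn twists}

The proof in \cite{ST} shows that the endomorphism algebra of the chain is intrinsically formal,
and then appeals to Khovanov and Seidel \cite{KS}. The theorem was extended to Dynkin diagrams of
type ADE by Brav and Thomas \cite{BT} for $n=2$, by Qiu and Woolf \cite{QW} for Ginzburg algebras,
and by Nordskova and Volkov \cite{NV} for all $n\neq1$ in enhanced triangulated categories. In
particular, the case $N=0$, $n\ne0,1$ of our results is known. These arguments use a $\Z$-grading.
Kim \cite{Kim} has recently applied \cite{NV} to monotone Fukaya categories, under an additional
hypothesis which he calls an infinitesimal grading. The closest precedent without gradings is
Keating's theorem \cite{Ke}, which gives conditions for two twists to generate a free group. For
spherical functors, the braid relations are due to Anno and Logvinenko \cite{AL}, and faithfulness
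is known in particular geometric situations, for instance \cite{Sz}.

Seidel and Thomas were motivated by Dehn twists along chains of Lagrangian spheres, in symplectic
manifolds with $c_1=0$. Our results apply whenever there is a $\Z/N$-graded Fukaya category in
which the spheres give spherical objects and Dehn twists act on objects as the corresponding
algebraic twists. For closed monotone manifolds see \cite{Sh,WW}. Granting these Floer-theoretic
facts, Corollary \ref{cor:numerical}(ii) says that a chain of $m$ Lagrangian spheres of odd
dimension $n\ge3$ gives an embedding of $B_{m-1}$ into the symplectic mapping class group, whatever
the first Chern class is. Nothing below depends on this application.

We do not compute the whole kernel when the conditions of Theorem \ref{th:objects} fail, and we do
not prove a converse to Theorem \ref{th:functors} for general functors. The restriction to chains
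is also real. Wajnryb \cite{Wa} showed that the Dehn twists along an $E_6$-configuration of circles
satisfy extra relations in every surface.

\subsection{A survey of the paper}

Section \ref{sec:actions} sets up the braid group action, attaches a class of objects to each arc
in a marked disc, and states the main technical result, Theorem \ref{th:main}. Section
\ref{sec:applications} derives the statements above from it. Section \ref{sec:faithfulness}
contains its proof, which goes as follows.

Let $Q$ be the quotient functor $\DD\to\DD/\NN$. There are natural transformations $\Id\to T_i$,
and $Q$ inverts them for $i\ge2$. So every braid word $x$ which does not contain $g_1^{-1}$ gives a
transformation $Q\to Q\rho(x)$. Dehornoy's theorem on handle reduction \cite{D97} implies that this
depends only on the braid. Now suppose that $Q$ kills the objects attached to an arc which it is
not expected to kill. That arc is the image of the first standard arc under a braid lying between
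$1$ and $g_1$ in Dehornoy's order. Comparing this braid with $g_1g_2^{-1}$ shows that one of two
fixed morphisms factors through zero. Those two morphisms involve only $T_1$ and $T_2$, and can be
examined directly.

The transformations $\Id\to T_i$ are the braid cobordism maps of Khovanov and Thomas \cite{KT}.
Baldwin and Grigsby \cite{BG} used Dehornoy's order to detect trivial braids by categorified
invariants. The geometric description of the order comes from \cite{FGRRW,SW}, and a lemma on normal
subgroups from Long \cite{Lo}.

\section{Braid group actions}\label{sec:actions}

\subsection{Generalities}

All triangulated categories have dg enhancements, and all functors and isomorphisms between them
are understood to come from the enhancements. Let $S:\CC\to\DD$ be a functor with left and right
adjoints $L$ and $R$. The units and counits give exact triangles
\begin{equation}\label{eq:triangles}
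 SR\to\Id\xrightarrow{\eta}T,\qquad T'\to\Id\to SL,\qquad \Id\to RS\to\Phi .
\end{equation}
$S$ is {\em spherical} if the twist $T$ and the cotwist $\Phi$ are equivalences. We use the
following facts from \cite{AL}, where the cotwist is our $\Phi[-1]$. One has $T'\iso T^{-1}$, the
map $T'\to\Id$ is then $T^{-1}\eta$, and
\begin{equation}\label{eq:cotwist}
 R\iso\Phi L,\qquad TS\iso S\Phi[1],\qquad RT\iso\Phi R[1].
\end{equation}
An $n$-spherical object $E$ gives a spherical functor $V\mapsto V\otimes E$ on finite-dimensional
$\Z/N$-graded vector spaces, with $R=\Hom^*(E,-)$ and $\Phi=[-n]$.

Two natural transformations $\alpha,\alpha'$ with the same source will be called {\em equivalent},
written $\alpha\simeq\alpha'$, if $\alpha'=\theta\circ\alpha$ for an isomorphism $\theta$ of their
targets. Let $S_1,S_2$ be spherical functors into $\DD$, and let $G$ be a self-equivalence of $\DD$
such that $GS_1\iso S_2\Psi$ for some equivalence $\Psi$. Conjugation by $G$ carries the counit of
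$S_1$ to that of $S_2$. Taking cones gives
\begin{equation}\label{eq:transport}
 GT_1\iso T_2G,\qquad G\eta_1\simeq\eta_2G .
\end{equation}
In particular $T^{\pm1}\eta\simeq\eta T^{\pm1}$ for every spherical functor.

\subsection{The braid relations}\label{subsec:braiding}

\begin{definition}
An {\em $(A_m)$-configuration of spherical functors} consists of spherical functors
$S_i:\CC_i\to\DD$, $1\le i\le m$, such that $R_jS_i$ is an equivalence for $|i-j|=1$ and is zero for
$|i-j|\ge2$.
\end{definition}

This includes Definition \ref{def:objects}. Write $\EE_i$ for the class of objects isomorphic to
some $S_iA$.

\begin{lemma}\label{lem:adjacent}
If $|i-j|\ge2$ then $T_jS_i\iso S_i$. If $|i-j|=1$ then $T_iT_jS_i\iso S_jR_jS_i[1]$. In the second
case, for each $X\in\EE_i$ there is an exact triangle $X\to T_jX\to Z\to X[1]$ whose first arrow is
$\eta_j(X)$ and whose second arrow is isomorphic to $\eta_i(T_jX)$.
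\end{lemma}

\begin{proof}
The first statement is immediate from \eqref{eq:triangles}. For the second let $Y=S_jR_jS_i$, and
consider the counit $Y\to S_i$. Its adjoint $L_iY\to\Id$ is the counit of the adjunction between
$L_iS_j$ and the equivalence $R_jS_i$, so it is an isomorphism. Hence $Y\to S_i$ is isomorphic to
the unit $Y\to S_iL_iY$. Completing these two maps to triangles gives an isomorphism
$T_jS_i\iso T_i^{-1}Y[1]$. Under it the connecting map $T_jS_i\to Y[1]$ becomes, up to sign,
$T_i^{-1}\eta_i$ evaluated at $Y[1]$. Since $T_i^{-1}\eta_i\simeq\eta_iT_i^{-1}$, this proves the
last statement too.
\end{proof}

By \eqref{eq:transport} it follows that
\begin{equation}\label{eq:pointed}
 T_j\eta_i\simeq\eta_iT_j\quad(|i-j|\ge2),\qquad
 T_iT_j\eta_i\simeq\eta_jT_iT_j\quad(|i-j|=1).
\end{equation}
Comparing targets gives the braid relations, and hence $\rho$. If $x$ is a braid word, we also write
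$\rho(x)$ for the corresponding composition of functors.

It is convenient to replace $S_2,S_3,\dots$ successively by $T_iT_{i+1}S_i$. This changes neither
the twists nor the classes $\EE_i$, and for objects it amounts to shifting them. Afterwards all the
$S_i$ have the same source $\CC$ and the same cotwist $\Phi$. Lemma \ref{lem:adjacent} gives
$R_{i+1}S_i\iso[-1]$. The left adjoint of this is $L_iS_{i+1}\iso[1]$, so by \eqref{eq:cotwist} and
Lemma \ref{lem:adjacent},
\begin{equation}\label{eq:normal}
\begin{aligned}
 R_{i+1}S_i&\iso[-1], & T_iT_{i+1}S_i&\iso S_{i+1},\\
 R_iS_{i+1}&\iso\Phi[1], &\qquad T_{i+1}T_iS_{i+1}&\iso S_i\Phi[2].
\end{aligned}
\end{equation}
In particular $T_2T_1^2T_2S_1\iso S_1\Phi[2]$. The centre of $B_{m+1}$ is generated by
\[
 z=(g_1\cdots g_m)^{m+1}=g_1^2\cdot(g_2g_1^2g_2)\cdots(g_m\cdots g_2g_1^2g_2\cdots g_m).
\]
The first factor takes $S_1$ to $S_1\Phi^2[2]$, and each of the others takes it to $S_1\Phi[2]$.
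Therefore
\begin{equation}\label{eq:centre}
 \rho(z)S_1\iso S_1\Phi^{m+1}[2m].
\end{equation}
Since $z$ has nonzero exponent sum, a nontrivial commutator in $B_{m+1}$ is never central.

\subsection{Arcs and tethers}\label{subsec:arcs}

Take a round disc with marked points $p_1,\dots,p_{m+1}$ on its horizontal diameter, numbered from
the left, and let $*$ be the left end of that diameter. An {\em arc} is an embedded path in the
interior which joins two different marked points. A {\em tether} is an embedded path from $*$ to a
marked point. Both must avoid the marked points and the boundary except at their ends, and both are
considered up to isotopy. An arc {\em meets} a tether if they have no disjoint representatives. A
common endpoint counts as an intersection.

Let $b_i$ be the straight arc from $p_i$ to $p_{i+1}$, and $t_0$ the straight tether to $p_1$. We
identify $B_{m+1}$ with the mapping class group of the marked disc, so that $g_i$ is the half-twist
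along $b_i$. Let $B'\iso B_m$ be the subgroup generated by $g_2,\dots,g_m$. We need some standard
facts, for which see \cite{FM,FRZ}.

\begin{enumerate}
\item[(T1)] $B_{m+1}$ acts transitively on arcs and on tethers. $B'$ fixes $t_0$, and acts
transitively on the arcs which do not meet $t_0$.
\item[(T2)] A braid commutes with the half-twist $\tau_c$ along an arc $c$, or with $\tau_c^2$, if
and only if it fixes $c$.
\item[(T3)] The stabiliser of $b_1$ is generated by $g_1$, $g_2g_1^2g_2$ and $g_3,\dots,g_m$.
\item[(T4)] If $c\ne c'$ are arcs, some tether meets $c'$ and does not meet $c$.
\end{enumerate}

For (T3), contract $b_1$ to a point. This identifies the stabiliser, modulo $g_1$, with the group
of braids on $m$ strands which preserve that point, and the remaining elements map to its usual
generators. For (T4), join $*$ to the $m-1$ marked points not on $c$, by tethers which avoid $c$ and
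are disjoint away from $*$. If $c'$ meets none of them, geodesic representatives show that it lies
in their common complement. That is a disc with two marked points, so $c'=c$.

By (T3), \eqref{eq:cotwist} and \eqref{eq:normal}, the stabiliser of $b_1$ preserves $\EE_1$. We can
therefore define
\[
 \EE_c=\rho(g)\EE_1\qquad\text{for } c=gb_1 .
\]
Then $\EE_{gc}=\rho(g)\EE_c$ and $\EE_{b_i}=\EE_i$. From now on
\[
 \NN=\langle\EE_2,\dots,\EE_m\rangle,\qquad Q:\DD\longrightarrow\DD/\NN
\]
denote the thick subcategory and the Verdier quotient. $B'$ preserves $\NN$. So by (T1),
$\EE_c\subset\NN$ whenever $c$ does not meet $t_0$.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] For a configuration of spherical functors, suppose that $T_1^2\EE_2\not\subset\NN$. Then
a braid which preserves $\EE_c$ for all arcs $c$ is central.
\item[(ii)] For a configuration of spherical objects, suppose that $E_1$ is indecomposable and
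$E_1\notin\NN$. Then $\EE_c\subset\NN$ if and only if $c$ does not meet $t_0$. Moreover
$\EE_c\neq\EE_{c'}$ for any two different arcs $c,c'$.
\end{enumerate}
\end{theorem}

Part (i) implies Theorem \ref{th:functors}.

\section{Applications}\label{sec:applications}

\subsection{The braid $w$}

The following computation holds for any configuration of spherical functors.

\begin{lemma}\label{lem:w}
Let $A\in\CC$. Apply the letters of $w$ to $S_1A$ one at a time, and consider the maps $\eta_j$
between the resulting objects,
\[
 S_1A=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_{2m-2}=\rho(w)S_1A .
\]
The first map has cone $S_2A$, the last has cone $S_2\Phi^{m-1}A[2m-3]$, and each of the other
cones lies in some $\EE_j$ with $j\ge3$. Moreover $R_1X_{2m-3}\iso A$.
\end{lemma}

\begin{proof}
The cone of $\eta_j(X)$ is $S_jR_jX[1]$. We claim that the cones are, in order,
\[
 S_2A,\ S_3A,\ \dots,\ S_mA,\ \ S_m\Phi A[1],\ S_{m-1}\Phi^2A[3],\ \dots,\ S_2\Phi^{m-1}A[2m-3].
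\]
In the first half, $T_j$ is applied to an iterated extension of $S_1A,\dots,S_{j-1}A$. The functor
$R_j$ kills all of these except the last, which it takes to $A[-1]$. This gives the first $m-1$
cones. Next, $R_mX_{m-1}=R_mT_mX_{m-2}\iso\Phi A$ by \eqref{eq:cotwist}, which gives the $m$-th cone.

For $2\le j<m$ the braid $g_m\cdots g_2$ takes $b_{j+1}$ to $b_j$. Since $R_{j+1}S_1=0$, it follows
that $R_jX_{m-1}=0$. So at each remaining step, $R_j$ sees only the preceding cone. If that cone is
$S_{j+1}B$, the next one is $S_j\Phi B[2]$ by \eqref{eq:normal}. This proves the claim.

Finally $R_1X_1=R_1T_2S_1A\iso R_1T_1^{-1}S_2A\iso A$, and $R_1$ kills the cones between $X_1$ and
$X_{2m-3}$.
\end{proof}

Let $z'=(g_2\cdots g_m)^m$ be the full twist in $B'$. It fixes $b_2,\dots,b_m$, and $z'=wz''$ where
$z''$ is a positive word in $g_3,\dots,g_m$. Hence
\begin{equation}\label{eq:zprime}
 \rho(z')S_1\iso\rho(w)S_1,\qquad \rho(z')S_2\iso S_2\Theta,\qquad\text{where }\Theta=\Phi^m[2m-2].
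\end{equation}
The second formula is \eqref{eq:centre} for the shorter chain. By \eqref{eq:normal}, $R_1$ takes the
first and last cones in Lemma \ref{lem:w} to $\Phi A[1]$ and $\Theta A$.

\subsection{Spherical objects}

Here and in the next subsection we are in the situation of section \ref{subsec:results}. If $E$ is
spherical and $f\in\Hom^*(E,E)$ is homogeneous, nonzero and not invertible, then $f$ spans an ideal,
so $f^2=\lambda f$. If $\lambda\ne0$, then $f$ has degree zero and $f/\lambda$ is an idempotent. This
gives the following alternative.

\begin{lemma}\label{lem:local}
If a spherical object $E$ is indecomposable, every homogeneous element of $\Hom^*(E,E)$ is
invertible or has square zero. Otherwise $N$ divides $n$, and $E=P\oplus P'$ where $P,P'$ are
mutually orthogonal and $\Hom^*(P,P)=\Hom^*(P',P')=k$. \qed
\end{lemma}

\begin{prop}\label{prop:split}
If $E_1$ is decomposable, every commutator of two pure braids fixes all the $E_i$ up to
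isomorphism.
\end{prop}

\begin{proof}
Write $E_1=P_1\oplus P_2$, where $P_2$ is the summand which has a nonzero map to a shift of $E_2$.
By the perfect pairing, this map has a nonzero composition with some map back to $E_1$. Since $P_1$
and $P_2$ are orthogonal, it follows that $P_2$ is a summand of a shift of $E_2$. So $E_2$ is
decomposable as well.

Continuing in this way gives objects $P_1,\dots,P_{m+1}$ such that $E_i$ is a sum of shifts of $P_i$
and $P_{i+1}$. Here the summand which $E_i$ shares with $E_{i+1}$ differs from the one it shares with
$E_{i-1}$, because these two objects are orthogonal. Counting dimensions shows that the $P_j$ are
mutually orthogonal. From the definition of the twist, $T_i$ exchanges $P_i$ and $P_{i+1}$ up to
shifts and fixes the other $P_j$. Hence each pure braid takes each $P_j$ to a shift of itself, and
commutators of pure braids fix it.
\end{proof}

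\begin{prop}\label{prop:closed}
Suppose that $E_1\in\NN$. Put $E'=\rho(w)E_1$ and $\delta=m(n-2)+2$. Then one of the following
holds:
\begin{enumerate}
\item[(i)] $\Hom^*(E_1,E')=0$, and $N$ divides $\delta+1$;
\item[(ii)] $E_1\iso E'[\delta]$, and $N$ divides $\delta+n$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Theta=[-\delta]$. So the last step of Lemma \ref{lem:w} is a triangle $X\to E'\to C$ in
which $C$ is a shift of $E_2$, and
\[
 \Hom^*(E_1,X)\iso k,\qquad \Hom^*(E_1,C)\iso k[-\delta].
\]
If the connecting map between these two spaces is nonzero, we are in case (i).

Otherwise $\Hom^*(E_1,E')\iso k\oplus k[-\delta]$, and there is a map $\psi:E_1\to E'[\delta]$ whose
composition with $E'[\delta]\to C[\delta]$ is nonzero. Since $E'\iso\rho(z')E_1$ and $z'$ fixes
$b_2,\dots,b_m$, the space $\Hom^*(E',E_j)$ is one-dimensional for $j=2$ and zero for $j\ge3$. Thus
$\psi$ induces an isomorphism on $\Hom^*(-,E_j)$ for all $j\ge2$, and its cone has no nonzero maps to
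objects of $\NN$. But $E_1$ and $E'$ lie in $\NN$, so the cone does too. It is therefore zero, and
$\psi$ is an isomorphism. Comparing $k\oplus k[-\delta]$ with $\Hom^*(E_1,E_1[-\delta])$ shows that
$N$ divides $\delta+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:objects}]
(c)$\Rightarrow$(b). A braid as in (b) preserves each $\EE_i$. By Theorem \ref{th:main}(ii) it fixes
each $b_i$, so it is central by (T2).

(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(d). Suppose first that $E_1$ is decomposable. The braid $f=[g_1^2,g_2^2]$ is
nontrivial, hence not central, and it fixes all the $E_i$ by Proposition \ref{prop:split}. By
\eqref{eq:transport} all the commutators $[f,g_i]$ lie in the kernel of $\rho$. One of them is
nontrivial, which contradicts (a).

Suppose next that $\rho(w)E_1$ is orthogonal to $E_1$ or is a shift of it. Then the twist along
$\rho(w)E_1$ takes $E_1$ to a shift of itself. By \eqref{eq:transport}, $[g_1,wg_1w^{-1}]$ lies in
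the kernel. To see that this commutator is nontrivial, let $B_{m+1}$ act on
$\Z\times\{1,\dots,m+1\}$, with $g_i$ sending $(s,i)$ to $(s+1,i+1)$, sending $(s,i+1)$ to $(s,i)$,
and fixing everything else. The two products of $g_1$ and $wg_1w^{-1}$ take $(0,1)$ to $(m,1)$ and to
$(2-m,1)$. So (a) is contradicted again.

(d)$\Rightarrow$(c) follows from Proposition \ref{prop:closed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numerical}]
The three integers in (i) are $n$, $\delta+1$ and $\delta+n$. So (c) holds by Lemma \ref{lem:local}
and Proposition \ref{prop:closed}. For (ii), note that $\Hom^*(E_1,-)$ vanishes on
$\langle E_3,\dots,E_m\rangle$ but not on $E_2$. Hence (c) holds for $E_2,\dots,E_m$. The centre of
$B'$ has trivial intersection with the subgroup generated by $g_3,\dots,g_m$.
\end{proof}

\subsection{The centre, and examples}

\begin{prop}\label{prop:centre}
$\rho$ is injective on the centre of $B_{m+1}$ in each of these cases:
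\begin{enumerate}
\item[(i)] $N=0$;
\item[(ii)] $\DD$ has finite-dimensional morphism spaces, and is not the orthogonal direct sum of
$\langle E_1,\dots,E_m\rangle$ and another (possibly zero) subcategory.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:centre}, $z$ shifts $E_1$ by $2m-(m+1)n$. This is nonzero because $m\ge2$, and $E_1$
is not isomorphic to a nontrivial shift of itself because $\Hom^*(E_1,E_1)$ is finite-dimensional.

(ii) Suppose that $\rho(z^r)\iso\Id$ with $r>0$. Every object is a finite sum of indecomposable ones,
which have local endomorphism algebras. Let $F$ be an indecomposable object outside
$\langle E_1,\dots,E_m\rangle$. For any $i$ we can write $z^r$ as a positive word whose rightmost
letter is $g_i$. Composing the maps $\eta_j$ along this word gives an endomorphism of $F$ which
begins with $\eta_i(F)$. It becomes invertible in $\DD/\langle E_1,\dots,E_m\rangle$, where $F$ is
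nonzero. So it is not nilpotent, and must be invertible. Then $\eta_i(F)$ is a split monomorphism,
the counit $S_iR_iF\to F$ is zero, and $\Hom^*(E_i,F)=0$. By duality $F$ is orthogonal to all the
$E_i$ on both sides. This contradicts the assumption.
\end{proof}

All three ways in which Theorem \ref{th:objects}(d) can fail do occur.

\begin{example}
Let $\DD$ be the product of $m+1$ copies of the category of finite-dimensional graded vector spaces,
with generators $P_1,\dots,P_{m+1}$. The objects $P_i\oplus P_{i+1}$ form a configuration of
decomposable $0$-spherical objects.
\end{example}

\begin{example}
Let $X$ be a complex elliptic curve with origin $q$, and let $p\ne q$. Consider the configuration
$(\OO_p,\OO,\OO_q)$ in $D^b(X)$. By \cite[section 3.4]{ST}, $T_3T_2T_3$ is the inverse of Mukai's
Fourier transform, and the square of the latter is $(-1)^*[-1]$ by \cite{Mu}. Since
$z'=(g_3g_2g_3)^2$, we get $\rho(w)\OO_p\iso\OO_{-p}[1]$. If $p$ has order two this is case (ii) of
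Proposition \ref{prop:closed}, and it is the counterexample given in \cite{ST}. For every other $p$
it is case (i), and the action is again not faithful.
\end{example}

\subsection{A condition on the cotwist}

\begin{cor}\label{cor:cotwist}
Take an $(A_m)$-configuration of spherical functors with cotwist $\Phi$. Suppose that there is a
nonzero $A\in\CC$ such that
\begin{equation}\label{eq:negative}
 \Hom(A,\Phi^iA[l])=0\qquad\text{whenever } 0\le l\le 2i-2 .
\end{equation}
Then $B_{m+1}$ acts faithfully on the isomorphism classes of objects of $\DD$.
\end{cor}

The hypothesis holds, for any nonzero $A$ in the heart, if $\CC$ has a $t$-structure with
$\Phi(\CC^{\ge0})\subset\CC^{\ge2}$. This covers $n$-spherical objects with $n\ge2$ and $N=0$. It also
covers families of them over a base, where $\Phi$ is tensor product with a line bundle followed by
$[-n]$.

\begin{proof}
By the third triangle in \eqref{eq:triangles}, $\Hom(S_1A,S_1B)$ vanishes if $\Hom(A,B)$ and
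$\Hom(A,\Phi B)$ do. With \eqref{eq:centre} this gives $\Hom(S_1A,\rho(z^r)S_1A)=0$ for $r>0$. Since
$S_1A\neq0$, the centre acts faithfully. By Theorem \ref{th:functors} it remains to show that
$T_1^2\EE_2\not\subset\NN$.

Let $G=\rho(z')$, and let $\theta_r:\Id\to G^r$ be the composition of the maps $\eta_j$ along the word
$(wz'')^r$. We first claim that for each $Z\in\NN$ there is an $r$ with $\theta_r(Z)=0$. For $j\ge2$
the braid $z'$ has a positive word whose rightmost letter is $g_j$. By Lemma \ref{lem:coherence}(i)
below, $\theta_1$ factors through $\eta_j$. Now $\eta_j$ vanishes on $\EE_j$, because the counit is a
split epimorphism there. So the claim holds on each $\EE_j$. It passes to direct summands. It passes
to extensions as well: given a triangle $Z'\to Z\to Z''$ with $\theta_r(Z')=0$ and $\theta_s(Z'')=0$,
the map $\theta_r(Z)$ factors through $Z''$, so $\theta_{r+s}(Z)=0$ by naturality. This proves the
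claim.

By Lemma \ref{lem:w} and \eqref{eq:zprime}, $\theta_r(S_1B)$ is a composition of maps for each of whose
cones $Y$ the object $R_1Y$ is one of
\[
 0,\qquad \Theta^j\Phi B[1],\qquad \Theta^{j+1}B\qquad(0\le j<r).
\]
For $B=A$, \eqref{eq:negative} gives $\Hom(S_1A,Y[-1])=0$. Each map is then injective on
$\Hom(S_1A,-)$. For $B=\Phi A$ it gives $\Hom(S_1A,Y)=0$ and $\Hom(S_1A,S_1\Phi A)=0$. Hence for all
$r$,
\begin{equation}\label{eq:survive}
 \theta_r(S_1A)\ne0,\qquad \Hom(S_1A,G^rS_1\Phi A)=0 .
\end{equation}

Now suppose that $T_1^2\EE_2\subset\NN$. Put $U=T_2^{-1}S_1A\iso T_1S_2\Phi^{-1}A[-2]$, so that
$R_1U\iso\Phi A$. The counit $S_1\Phi A\to U$ has cone $T_1U\in T_1^2\EE_2$, and $\eta_2:U\to S_1A$ has
cone in $\EE_2$. So their composition has a cone $Z\in\NN$. Choose $r$ with $\theta_r(Z)=0$. By
naturality $\theta_r(S_1A)$ then factors through $G^rS_1\Phi A$, which contradicts \eqref{eq:survive}.
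\end{proof}

\section{Faithfulness}\label{sec:faithfulness}

This section is independent of section \ref{sec:applications}. We work with an arbitrary
configuration of spherical functors.

\subsection{Handle reduction}

Call a braid word {\em admissible} if it does not contain $g_1^{-1}$. Let $M\subset B_{m+1}$ be the
monoid of braids represented by admissible words.

A {\em $g_i$-handle} is a word $g_i^e\,v\,g_i^{-e}$, where $e=\pm1$ and $v$ involves only letters
$g_j^{\pm1}$ with $j>i$. It is {\em permitted} if $v$ does not contain both $g_{i+1}$ and
$g_{i+1}^{-1}$. To {\em reduce} a permitted handle inside a word, one deletes its first and last
letters and replaces each $g_{i+1}^{d}$ in $v$, $d=\pm1$, by $g_{i+1}^{-e}g_i^dg_{i+1}^e$. This does not
change the braid.

\begin{theorem}[Dehornoy \cite{D94,D97}]\label{th:dehornoy}
\begin{enumerate}
\item[(i)] There is no infinite sequence of reductions of permitted handles.
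\item[(ii)] An admissible word which contains $g_1$ represents a nontrivial braid.
\end{enumerate}
\end{theorem}

A $g_i$-handle which is not permitted contains a $g_{i+1}$-handle. So every word which contains a
handle contains a permitted one, and (i) implies that $B_{m+1}=M\cup M^{-1}$.

Let $\equiv$ be the congruence on admissible words generated by the braid relations
\[
 g_ig_j\equiv g_jg_i\quad(|i-j|\ge2),\qquad g_ig_jg_i\equiv g_jg_ig_j\quad(|i-j|=1),
\]
together with $g_ig_i^{-1}\equiv g_i^{-1}g_i\equiv1$ for $i\ge2$. Two words in
$g_2^{\pm1},\dots,g_m^{\pm1}$ which represent the same braid are congruent, since $B'\iso B_m$. We need
the same statement for all admissible words.

\begin{prop}\label{prop:monoid}
If admissible words $x_0,y_0$ represent the same braid, then $x_0\equiv y_0$.
\end{prop}

\begin{proof}
Consider triples $(x,y,r)$ of admissible words with $xr\equiv x_0$ and $yr\equiv y_0$, starting with
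$(x_0,y_0,1)$. For any such triple the word $xy^{-1}$ represents the trivial braid.

Suppose that $x$ and $y$ both contain $g_1$. Write $x=x'g_1\alpha$ and $y=y'g_1\beta$, where $\alpha$ and
$\beta$ do not contain $g_1$. Then
\[
 xy^{-1}=x'\,g_1(\alpha\beta^{-1})g_1^{-1}\,y'^{-1}.
\]
Reduce permitted handles inside $\alpha\beta^{-1}$ until it becomes a word $v$ which does not contain
both $g_2$ and $g_2^{-1}$. Then reduce the permitted handle $g_1vg_1^{-1}$, and call the result $v'$.

If $v$ does not contain $g_2^{-1}$, then $v'$ is admissible. The congruences
$g_1g_2\equiv(g_2^{-1}g_1g_2)g_1$ and $g_1g_j^{\pm1}\equiv g_j^{\pm1}g_1$ $(j\ge3)$ show that
$g_1v\equiv v'g_1$. Since $\alpha\equiv v\beta$, we obtain a new triple
\[
 (x'v',\ y',\ g_1\beta r).
\]
Otherwise $v$ does not contain $g_2$. Then $v'^{-1}$ is admissible, $g_1v^{-1}\equiv v'^{-1}g_1$ and
$\beta\equiv v^{-1}\alpha$, and we obtain a new triple
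\[
 (x',\ y'v'^{-1},\ g_1\alpha r).
\]
In both cases the word $xy^{-1}$ has been replaced by $x'v'y'^{-1}$, through at least one reduction of a
permitted handle. By Theorem \ref{th:dehornoy}(i) the process ends with a triple in which one of $x,y$
does not contain $g_1$. By Theorem \ref{th:dehornoy}(ii) neither does. So $x\equiv y$, and
$x_0\equiv y_0$.
\end{proof}

\subsection{Transformations attached to words}

For positive words $x$ define $\eta_x:\Id\to\rho(x)$ by $\eta_{g_i}=\eta_i$ and
$\eta_{xy}=(\eta_x\rho(y))\circ\eta_y$. By naturality this also equals $(\rho(x)\eta_y)\circ\eta_x$.

For $i\ge2$ the cones of $\eta_i$ lie in $\NN$, so $Q\eta_i:Q\to QT_i$ is an isomorphism. It follows
that $Q\iso QT_i^{-1}$ as well. For admissible words $x$ define
\[
 \mu_x:Q\longrightarrow Q\rho(x)
\]
as follows. Put $\mu_{g_i}=Q\eta_i$, let $\mu_{g_i^{-1}}$ be any isomorphism for $i\ge2$, and set
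$\mu_{xy}=(\mu_x\rho(y))\circ\mu_y$.

\begin{lemma}\label{lem:coherence}
\begin{enumerate}
\item[(i)] If positive words $x,y$ represent the same braid, then $\eta_x\simeq\eta_y$.
\item[(ii)] If admissible words $x,y$ represent the same braid, then $\mu_x\simeq\mu_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). Write $x\sim y$ if $x,y$ represent the same braid and $\mu_y=\theta\circ\mu_x$ for an
isomorphism $\theta$. By Proposition \ref{prop:monoid} it is enough to show that $\sim$ is a congruence
containing the generating relations of $\equiv$.

Multiplication on the right by a word $r$ preserves $\sim$, using $\theta\rho(r)$. Multiplication on the
left by $g_i^{\pm1}$, $i\ge2$, only composes $\mu_x$ and $\mu_y$ with isomorphisms. For multiplication on
the left by $g_1$, let $\upsilon:\Id\to U$ be obtained by conjugating $\eta_1:\Id\to T_1$, so that
$U=\rho(x)^{-1}T_1\rho(x)$. Then $\eta_1\rho(x)\simeq\rho(x)\upsilon$. Since $\rho(y)\iso\rho(x)$, we also
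have $\eta_1\rho(y)\simeq\rho(y)\upsilon$. By naturality of $\theta$,
\[
 \mu_{g_1y}\simeq(Q\rho(y)\upsilon)\circ\theta\circ\mu_x
 =(\theta U)\circ(Q\rho(x)\upsilon)\circ\mu_x\simeq\mu_{g_1x}.
\]
So $\sim$ is a congruence.

For $i\ge2$ the words $g_ig_i^{-1}$, $g_i^{-1}g_i$ and $1$ all give isomorphisms, so they are related. If
$|i-j|=1$, then by \eqref{eq:pointed},
\[
 \eta_{g_ig_jg_i}=(T_iT_j\eta_i)\circ\eta_{g_ig_j}\simeq(\eta_jT_iT_j)\circ\eta_{g_ig_j}=\eta_{g_jg_ig_j}.
\]
If $|i-j|\ge2$, then
$\eta_{g_jg_i}=(T_j\eta_i)\circ\eta_j\simeq(\eta_iT_j)\circ\eta_j=\eta_{g_ig_j}$. Applying $Q$ completes
the proof of (ii).

Part (i) follows by the same argument with $Q$ replaced by the identity. In place of Proposition
\ref{prop:monoid} one uses Garside's theorem \cite{Ga} that positive words representing the same braid
are connected by braid relations.
\end{proof}

\subsection{Ordering the tethers}

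For braids write $f\preceq f'$ if $f'f^{-1}\in M$. This relation is transitive and invariant under right
multiplication, and any two braids are comparable.

We recall its geometric meaning \cite{FGRRW,SW}. Give the complement of the marked points a hyperbolic
metric with cusps and geodesic boundary. Its universal cover compactifies to a closed disc. Fix a lift
$\tilde *$ of $*$. The boundary circle with $\tilde *$ removed is a line, and a tether is determined by
the point of this line at which its lift from $\tilde *$ ends. This defines a total order on tethers
which is preserved by $B_{m+1}$. We choose its direction so that $t_0<g_1t_0$. Since $B'$ fixes $t_0$,
every $g\in M$ satisfies $t_0\le gt_0$, with strict inequality unless $g\in B'$. As
$B_{m+1}=M\cup M^{-1}$, it follows that
\begin{equation}\label{eq:order}
 g\in M\iff t_0\le gt_0 .
\end{equation}

\begin{lemma}\label{lem:between}
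Every arc which meets $t_0$ is of the form $vb_1$, for a braid $v$ with $1\preceq v\preceq g_1$.
\end{lemma}

\begin{proof}
Write the arc as $gb_1$, so that $b_1$ meets the tether $t=g^{-1}t_0$. Represent $b_1$ and $t$ by
geodesics. We will find tethers $t^-<t^+$ with $t^-\le t\le t^+$, which together with $b_1$ bound an
embedded triangle with no marked points inside.

Suppose that $t$ crosses the interior of $b_1$. Follow $t$ from $*$ to the first crossing, and then follow
$b_1$ to either of its ends. This gives two tethers $t^-<t^+$ which, after a small isotopy, bound such a
triangle. Their lifts end at the two ends of one lift of $b_1$. The lift of $t$ crosses that geodesic
exactly once, so it ends between these two points, and $t^-<t<t^+$.

If there is no crossing, $t$ intersects $b_1$ only at its endpoint. Then $t$ is the image of $t_0$ under a
braid which fixes $b_1$, and we take $t^-=t$, $t^+=g_1t$.

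The tethers $t_0<g_1t_0$ also bound such a triangle with $b_1$. By the change of coordinates principle,
there is a braid $h$ with $hb_1=b_1$, $ht^-=t_0$ and $ht^+=g_1t_0$. Then
$t_0\le hg^{-1}t_0\le g_1t_0$. By \eqref{eq:order} both $hg^{-1}$ and $gh^{-1}g_1$ lie in $M$. Put
$v=gh^{-1}g_1$. Then $v\in M$, $g_1v^{-1}=hg^{-1}\in M$, and $vb_1=gb_1$.
\end{proof}

Let $u=g_1g_2^{-1}$. The braid relation gives
\begin{equation}\label{eq:u}
 g_1u^{-1}=g_2^{-1}g_1g_2,\qquad g_2u=g_1^{-1}g_2g_1,
\end{equation}
so $1\preceq u\preceq g_1$. Say that an arc is {\em of the first kind} if it is $vb_1$ with
$1\preceq v\preceq u$, and {\em of the second kind} if it is $vb_1$ with $u\preceq v\preceq g_1$. By Lemma
\ref{lem:between}, each arc which meets $t_0$ is of at least one kind.

\begin{prop}\label{prop:key}
Let $c$ be an arc with $\EE_c\subset\NN$. If $c$ is of the first kind, then
\begin{equation}\label{eq:V1}
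 Q\eta_1(Y)=0\quad\text{for all }Y\in T_2^{-1}\EE_1 .
\end{equation}
If $c$ is of the second kind, then
\begin{equation}\label{eq:V2}
 Q\eta_1(Y)=0\quad\text{for all }Y\in\rho(g_2u)\EE_1=T_1^{-1}T_2\EE_1 .
\end{equation}
\end{prop}

\begin{proof}
Write $c=vb_1$ as in the definition, and let $X\in\EE_1$. By assumption $Q\rho(v)X=0$.

In the first case, choose admissible words $y$ for $v$ and $x$ for $uv^{-1}$. Then $\mu_{xy}(X)$ factors
through $Q\rho(y)X=0$. The words $xy$ and $g_1g_2^{-1}$ represent the same braid, so
$\mu_{g_1g_2^{-1}}(X)=0$ by Lemma \ref{lem:coherence}. This map is an isomorphism followed by
$Q\eta_1(T_2^{-1}X)$.

In the second case, choose admissible words $y$ for $vu^{-1}$ and $x$ for $g_1v^{-1}$. Then
$\mu_{xy}(\rho(u)X)$ factors through $Q\rho(y)\rho(u)X=0$. By \eqref{eq:u} and Lemma
\ref{lem:coherence}, $\mu_{g_2^{-1}g_1g_2}(\rho(u)X)=0$. Up to isomorphisms on both sides, this map is
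$Q\eta_1(\rho(g_2u)X)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Suppose that $c$ meets $t_0$ and $\EE_c\subset\NN$. Then \eqref{eq:V1} or \eqref{eq:V2} holds. We show
that each of them implies $QE_1=0$, contrary to the assumption.

Assume \eqref{eq:V1}, and let $Y=T_2^{-1}E_1$. This is a shift of $T_1E_2$, so $\Hom^*(E_1,Y)$ is
one-dimensional and $S_1R_1Y$ is a shift $E_1[s]$. Consider the composition
\[
 f:E_1[s]\longrightarrow Y\xrightarrow{\ \eta_2\ }E_1
\]
whose first map is the counit. By \eqref{eq:V1} the first map becomes a split epimorphism in $\DD/\NN$,
and the second becomes an isomorphism. So $Qf$ is a split epimorphism. On the other hand, $f$ induces a
map of rank at most one on $\Hom^*(E_1,-)$, so it is not invertible. It lies in the two-dimensional algebra
$\Hom^*(E_1,E_1)$, so $f^2=\lambda f$ for a scalar $\lambda$. If $f^2\neq0$, then $f/\lambda$ is a nontrivial
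idempotent of degree zero. As $E_1$ is indecomposable, $f^2=0$. Thus the zero map to $QE_1$ is a split
epimorphism, and $QE_1=0$.

Assume \eqref{eq:V2}, and let $Y=T_2E_1$, a shift of $T_1^{-1}E_2$. Now $S_1L_1Y$ is a shift $E_1[s]$.
Consider
\[
 f:E_1\xrightarrow{\ \eta_2\ }Y\longrightarrow E_1[s],
\]
whose second map is the unit. In the triangle $T_1^{-1}Y\to Y\to S_1L_1Y$ the first map is isomorphic to
$\eta_1(T_1^{-1}Y)$, which $Q$ kills. So $Qf$ is a split monomorphism. As before $f^2=0$, and $QE_1=0$.

This proves the first assertion. For the second, let $c\neq c'$. By (T4) and (T1) we may apply a braid and
assume that $c'$ meets $t_0$ while $c$ does not. Then $\EE_c\subset\NN$ and $\EE_{c'}\not\subset\NN$.
\end{proof}

For functors we have no such control over endomorphisms, and we use \eqref{eq:V1} and \eqref{eq:V2}
together.

\begin{lemma}\label{lem:both}
If both \eqref{eq:V1} and \eqref{eq:V2} hold, then $T_1^2\EE_2\subset\NN$.
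\end{lemma}

\begin{proof}
Let $W\in\EE_2$. Apply $T_1$ to the triangle of Lemma \ref{lem:adjacent}, with $i=2$ and $j=1$. The result
is an exact triangle
\[
 T_1W\longrightarrow T_1^2W\longrightarrow Z
\]
whose maps are isomorphic to $T_1\eta_1(W)$ and $T_1\eta_2(T_1W)$. The first is isomorphic to
$\eta_1(T_1W)$, and $T_1\EE_2=T_2^{-1}\EE_1$. So $Q$ kills it by \eqref{eq:V1}.

Since $Q\iso QT_2$, we may apply $T_2$ to the second map before applying $Q$. By \eqref{eq:pointed} it then
becomes isomorphic to $\eta_1(T_2T_1^2W)$. We have
$T_2T_1^2\EE_2=T_2T_1T_2^{-1}\EE_1=\rho(g_2u)\EE_1$, so $Q$ kills this map by \eqref{eq:V2}. An object
between two zero maps of an exact triangle is zero. Hence $QT_1^2W=0$.
\end{proof}

Arcs of both kinds will come from a reflection. Denote reflection in the horizontal diameter by a bar. It
fixes $t_0$ and all the $b_i$, and induces the automorphism of $B_{m+1}$ given by $\bar g_i=g_i^{-1}$.

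\begin{lemma}\label{lem:mirror}
Reflection takes arcs of either kind to arcs of the other kind.
\end{lemma}

\begin{proof}
Reflection takes $M$ to $M^{-1}$, so the map $v\mapsto\bar vg_1$ reverses $\preceq$. By \eqref{eq:u} it
takes $1,u,g_1$ to $g_1,g_2u,1$. Moreover $u\preceq g_2u\preceq u$, and the mirror image of $vb_1$ is
$\bar vg_1b_1$.
\end{proof}

The last ingredient goes back to Long \cite{Lo}. We include a proof.

\begin{lemma}\label{lem:long}
If two normal subgroups $K_1,K_2$ of $B_{m+1}$ are not central, then neither is $K_1\cap K_2$.
\end{lemma}

\begin{proof}
Let $F$ be the group of pure braids which become trivial when the last strand is removed. It is normal in
the pure braid group. It is freely generated by $\tau_{c_1}^2,\dots,\tau_{c_m}^2$, where $c_i$ joins $p_i$
to $p_{m+1}$ in the upper half of the disc. The half-twists $\tau_{c_i}$ generate $B_{m+1}$. So by (T2), a
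braid which commutes with $F$ is central.

Choose a noncentral $f\in K_j$ and an arc $c$ with $fc\ne c$. Then $[f,\tau_c^2]$ is a pure braid in $K_j$.
It is nontrivial by (T2), hence not central. Its commutator with a suitable element of $F$ is a nontrivial
element of $K_j\cap F$.

Thus $K_1\cap F$ and $K_2\cap F$ are nontrivial normal subgroups of a nonabelian free group. If their
intersection were trivial they would commute. This is impossible, because neither is cyclic, whereas
nontrivial elements of $F$ have cyclic centralisers. Finally, no nontrivial element of $F$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $K$ be the normal subgroup of braids which preserve every $\EE_c$, and suppose that it is not central.
By Lemma \ref{lem:long} there is a noncentral $f\in K\cap\bar K$. Choose an arc $c$ with $fc\ne c$. By (T4)
and (T1), after conjugating $f$ we may assume that $fc$ meets $t_0$ and $c$ does not. Then $\bar c$ does not
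meet $t_0$ either. Since $f$ and $\bar f$ both lie in $K$,
\[
 \EE_{fc}=\EE_c\subset\NN,\qquad \EE_{\bar f\bar c}=\EE_{\bar c}\subset\NN .
\]
The arcs $fc$ and $\bar f\bar c$ are mirror images of each other. By Lemmas \ref{lem:between} and
\ref{lem:mirror}, one is of the first kind and the other is of the second kind. Proposition \ref{prop:key}
gives both \eqref{eq:V1} and \eqref{eq:V2}, and Lemma \ref{lem:both} gives $T_1^2\EE_2\subset\NN$. This
contradicts the assumption.
\end{proof}

\end{document}
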